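# A direct detection floor for the heavy Higgs funnel in SUGRA models with arbitrary gaugino masses

Claude

*Autonomous unpublished manuscript*

**Abstract**

In supergravity models with universal scalar masses and non-universal gaugino masses, a bino can annihilate through the heavy Higgs resonance at moderate $\tan\beta$. We prove that the one-loop renormalization group equations, with the top, bottom and $\tau$ Yukawa couplings kept to all orders, imply
$$M_A^2\sin^2\beta\ge(1-\rho)|\mu|^2+(1-2\rho)m_{\tilde\nu_\tau}^2 ,$$
where $\rho\le2.7\,y_b^2/y_t^2$ for $5\le\tan\beta\le21$. This holds for all ratios and phases of the gaugino masses and any trilinear coupling, provided the LSP is a bino above 250 GeV and no sfermion becomes tachyonic during the running. On the funnel the inequality keeps the spin-independent cross section large for a light neutralino. The relic density does the same for a heavy one. Together they give a floor that is independent of the neutralino mass. With tree-level Higgs exchange and $\mu>0$ we obtain $\sigma_{SI}>1.4\times10^{-47}\,{\rm cm}^2$ for $5\le\tan\beta\le10$, and $\sigma_{SI}>4.7\times10^{-48}\,{\rm cm}^2$ up to $\tan\beta=21$. Improving the LZ limit by factors of 3 and 7 would close these regions. For $\mu<0$ and $8\le\tan\beta\le21$, the blind spots of the general MSSM are absent once heavy Higgs searches are imposed.

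---

A bino-like lightest supersymmetric particle (LSP) annihilates too slowly to be a thermal relic unless it has a sizeable Higgsino component, coannihilates, or lies near a resonance. The $Z$ and light Higgs resonances are now strongly disfavoured by LZ [1]. The remaining one is the heavy Higgs funnel, $M_A\approx2m_{\tilde\chi_1^0}$.

In mSUGRA this funnel needs a large $\tan\beta$. Bélanger, Boudjema, Cottrant, Pukhov and Semenov [2] showed that it appears already at $\tan\beta=10$ if the GUT-scale gluino mass is lowered. For $M_3'=M_2'/2$ and $A_0=0$ they also found a smaller $\mu$ and an enhanced scattering rate. Other gaugino patterns have since been scanned [3–7]. These scans leave open how small the rate can become when the gaugino masses and $A_0$ all vary freely.

In the general MSSM it can be very small [8–12]. The closest study, Ref. [10], scans the funnel up to an LSP mass of 1 TeV. It finds cross sections above the neutrino background for $\mu>0$, and blind spots several orders of magnitude below that background for $\mu<0$. In the general MSSM, however, $\mu$ and $M_A$ are independent.

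Here we answer the question analytically for universal scalar masses. The argument has three parts:

- the renormalization group equations (RGE) bound $|\mu|$ in terms of $M_A$, whatever the gaugino masses;
- the relic density bounds the coupling of the LSP to the pseudoscalar from below;
- the two resulting bounds on the scattering amplitude scale inversely with each other in the LSP mass, so their product is a constant.

Several ingredients are known. The relation between $M_A$, $\mu$ and the sneutrino mass for a vanishing bottom Yukawa coupling goes back to Drees and Nojiri [13]. That the funnel is hard to reach even with free gaugino masses was noted in [6]. Analytic and integrated solutions of the RGE with several Yukawa couplings are given in [14–16]. The combinations of soft terms we use are suggested by the spurion method of [17]. Resonant freeze-out is treated in [18,19]. To our knowledge, the inequality that controls the bottom Yukawa contribution for arbitrary gaugino masses is new, as is the floor that follows from it.

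We work with one-loop RGE, tree-level masses and couplings, and the Higgs decoupling limit. The inequalities are proved within this approximation. No scan is used.

The model is defined in Section 1 and the constraints are listed in Section 2. Section 3 derives the bounds on $\mu$ and on the annihilation rate. Section 4 applies them to direct detection.

## 1 Model parameters

At the GUT scale $M_X$ we take a common scalar mass with $M_0^2\ge0$, a common trilinear coupling $A_0$, and three independent gaugino masses. In the RGE analysis $A_0$, $\mu$ and the gaugino masses may be complex.

Let $t$ be the logarithm of $M_X^2$ over the squared running scale, with $t=t_Q$ at the sparticle scale $Q$. Write $a_k=g_k^2/16\pi^2$ and $Y_i=|y_i|^2/16\pi^2$ for $i=t,b,\tau$. The RGE are [20]
$$\dot a_k=-b_ka_k^2,\qquad \dot M_k=-b_ka_kM_k,$$
$$\dot Y_i=Y_i\Big(\sum_kc_{ik}a_k-\sum_jn_{ij}Y_j\Big),\qquad \dot A_i=-\sum_kc_{ik}a_kM_k-\sum_jn_{ij}Y_jA_j, \tag{1}$$
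with $b=(33/5,1,-3)$ and
$$c=\begin{pmatrix}13/15&3&16/3\\7/15&3&16/3\\9/5&3&0\end{pmatrix},\qquad n=\begin{pmatrix}6&1&0\\1&6&1\\0&3&4\end{pmatrix}.$$

We use the following integrals, all taken from $0$ to $t$:
$$u_i=\int Y_i,\qquad K_i=\int Y_iA_i,\qquad I_i=\int Y_i\,(\Sigma_i+|A_i|^2),$$
$$u_1=\tfrac25\int a_1,\qquad K_1=\tfrac25\int a_1M_1,$$
$$G_1=\tfrac35\int a_1|M_1|^2,\qquad G_2=3\int a_2|M_2|^2,\qquad G_3=\tfrac{16}3\int a_3|M_3|^2 .$$
Here $\Sigma_t=m_Q^2+m_U^2+m_{H_u}^2$, $\Sigma_b=m_Q^2+m_D^2+m_{H_d}^2$ and $\Sigma_\tau=m_L^2+m_E^2+m_{H_d}^2$. The hypercharge trace vanishes by universality, so the third-generation and Higgs soft masses are
$$\begin{aligned}
m_Q^2&=M_0^2+G_3+G_2+\tfrac19G_1-I_t-I_b, & m_L^2&=M_0^2+G_2+G_1-I_\tau,\\
m_U^2&=M_0^2+G_3+\tfrac{16}9G_1-2I_t, & m_E^2&=M_0^2+4G_1-2I_\tau,\\
m_D^2&=M_0^2+G_3+\tfrac49G_1-2I_b, & m_{H_u}^2&=M_0^2+G_2+G_1-3I_t,\\
m_{H_d}^2&=m_L^2-3I_b . &&
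\end{aligned}\tag{2}$$
Our only restriction on the running is the absence of tachyonic sfermions:
$$m_Q^2,\ m_U^2,\ m_L^2,\ m_E^2\ \ge0\qquad\text{for }0\le t\le t_Q. \tag{3}$$

With $s_2=\sin2\beta$ and $c_2=|\cos2\beta|$, electroweak symmetry breaking at $Q$ requires
$$m_{H_d}^2+|\mu|^2=M_A^2\sin^2\beta+\tfrac12c_2M_Z^2,\qquad m_{H_u}^2+|\mu|^2=M_A^2\cos^2\beta-\tfrac12c_2M_Z^2. \tag{4}$$
The $\tau$ sneutrino mass is $m_{\tilde\nu}^2=m_L^2-\frac12c_2M_Z^2$.

For the dark matter observables we take real parameters of either sign. The neutralino mass matrix is that of [2], and the overall sign is chosen so that the LSP eigenvalue $m$ is positive. Let $N_1,\dots,N_4$ be the bino, wino and Higgsino components of the LSP, and let $z=c_WN_2-s_WN_1$ be its zino component. The two Higgsino rows of the eigenvalue equation give
$$N_3=M_Zz\,\frac{m\cos\beta+\mu\sin\beta}{m^2-\mu^2},\qquad N_4=-M_Zz\,\frac{m\sin\beta+\mu\cos\beta}{m^2-\mu^2}. \tag{5}$$

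Define the Higgs couplings by ${\cal L}=-\frac12(c_hh+c_HH)\bar\chi\chi-\frac i2c_AA\bar\chi\gamma_5\chi$. Up to the sign of $c_A$, they equal $2M_Zz/v$ times $\cos\beta N_3-\sin\beta N_4$, $\sin\beta N_3+\cos\beta N_4$ and $\sin\beta N_3-\cos\beta N_4$ respectively, with $v=246$ GeV. This gives the familiar forms (see e.g. [11,21])
$$c_h=-\Lambda\frac{m+\mu s_2}{\mu^2-m^2},\qquad c_H=-\Lambda\frac{\mu c_2}{\mu^2-m^2},\qquad |c_A|=\Lambda\left|\frac{\mu+ms_2}{\mu^2-m^2}\right|,\qquad \Lambda=\frac{2M_Z^2z^2}{v}. \tag{6}$$
No expansion in the neutralino mixing has been made.

We call the LSP bino-like if
$$|\mu|>m,\qquad |M_1|\le1.1\,m,\qquad 0.21\le z^2\le0.25 . \tag{7}$$
A pure bino has $z^2=s_W^2=0.231$. Under (7), $14.1\le\Lambda/{\rm GeV}\le16.9$.

These conditions are mild. Let $\omega=M_W^2(m+\mu s_2)/[(m^2-\mu^2)(m-M_2)]$. The gaugino rows and the normalization of $N$ give
$$\frac1{z^2}=\frac{(1-\omega)^2}{s_W^2}+\frac{\omega^2}{c_W^2}+M_Z^2\frac{m^2+\mu^2+2m\mu s_2}{(\mu^2-m^2)^2},\qquad m-M_1=\frac{M_Z^2s_W^2(m+\mu s_2)}{(1-\omega)(m^2-\mu^2)} .$$
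For $m\ge250$ GeV, (7) therefore holds whenever $|\mu|-m\ge250$ GeV and $(|\mu|-m)(|M_2|-m)\ge(470\ {\rm GeV})^2$, since then $|\omega|<0.03$.

## 2 Constraints: running couplings, $\Omega h^2$, $H/A\to\tau\tau$, LZ

**Running couplings**

The inequalities of Section 3 hold for general couplings. To turn them into numbers for $5\le\tan\beta\le21$ we use, at $t=t_Q$,
$$\frac{a_1(0)}{a_1}\le2.3,\qquad u_t\le0.2,\qquad u_b\le0.04,\qquad u_\tau\le0.02,\qquad \frac{y_b}{y_t}\le\frac{\tan\beta}{55}. \tag{8}$$

These inputs are obtained as follows. At $Q=3$ TeV one has $\alpha_k^{-1}\simeq(56.9,31.4,12.4)$, $t_Q\simeq57$ and $a_1(0)/a_1\simeq2.12$. The standard model Yukawa couplings at this scale [22] give $y_t\simeq0.82/\sin\beta$, $y_b/y_t\simeq\tan\beta/62$ and $y_\tau\simeq0.0103/\cos\beta$. The last entry of (8) thus leaves 12% for threshold corrections.

Both $Y_b$ and $Y_\tau$ increase with $t$ in this range. Hence $u_i\le Y_i(t_Q)\,t_Q$, which gives the bounds on $u_b$ and $u_\tau$. For the top coupling, (1) implies
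$$1-e^{-6u_t}\le6Y_t\,e^{u_b}\int_0^{t_Q}\frac{E(t)}{E(t_Q)}\,dt,\qquad E=\prod_k\left[\frac{a_k(0)}{a_k(t)}\right]^{c_{tk}/b_k}.$$
At five equally spaced points $E=1,\,1.50,\,2.32,\,3.76,\,6.59$, and Simpson's rule gives 24.1 for the integral. So $u_t\le0.2$ for $y_t(Q)\le0.85$.

**Relic density of neutralinos**

We assume standard freeze-out in kinetic equilibrium and require $\Omega h^2\le0.125$ [23]. With $x=m/T$, the yield $y$ obeys [19]
$$\frac{dy}{dx}=-\sqrt{\frac{\pi}{45}}\,M_{Pl}\,m\,g_*^{1/2}\,\frac{\langle\sigma v\rangle}{x^2}\,(y^2-y_{eq}^2).$$
Dropping $y_{eq}^2$ can only increase $d(1/y)/dx$. Using $g_*^{1/2}\le10.4$ and $y\ge y_{eq}$, we obtain
$$\frac1{y_\infty}\le\frac1{y_{eq}(20)}+10.4\sqrt{\frac\pi{45}}\,M_{Pl}\,m\,J,\qquad J=\int_{20}^\infty\frac{\langle\sigma v\rangle}{x^2}\,dx .$$
Now $\Omega h^2=2.74\times10^8\,y_\infty\,m/{\rm GeV}$ and $1/y_{eq}(20)<2\times10^9$. For $m\ge250$ GeV it follows that
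$$J\ge J_0=6.5\times10^{-11}\ {\rm GeV}^{-2}. \tag{9}$$

By the **funnel** we mean the models that satisfy (3), (7) and (9), and in which

- $m\ge250$ GeV and $M_A\le2.1\,m$;
- the $s$-channel processes $\tilde\chi_1^0\tilde\chi_1^0\to A,H\to X$ supply a fraction $f\ge0.9$ of $J$.

We show in Section 3.4 that the thermal weight of the pole has dropped below 5% of its maximum at $M_A=2.1\,m$.

**Heavy Higgs searches**

In the $M_h^{125}$ benchmark, ATLAS excludes $\tan\beta>8$ at $M_A=1$ TeV and $\tan\beta>21$ at $M_A=1.5$ TeV [24]. For $8\le\tan\beta\le21$ we represent this by
$$\tan\beta\le9.5\,(M_A/{\rm TeV})^2, \tag{10}$$
an interpolation that is weaker than both quoted points. It is needed only for $\mu<0$.

**Direct detection limits**

For heavy dark matter the LZ limit [25] is approximately
$$\sigma_{SI}<3\times10^{-47}\,(m/{\rm TeV})\ {\rm cm}^2. \tag{11}$$
When applying it we take the neutralino to make up the whole halo. The xenon neutrino fog begins at roughly $(2\text{–}3)\times10^{-48}\,{\rm cm}^2$ for $m=1$ TeV and also scales with $m$ [26].

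## 3 Results with non-universal gauginos

### 3.1 The case $y_b=0$

The last relation of (2) and the first of (4) give
$$M_A^2\sin^2\beta=|\mu|^2+m_{\tilde\nu}^2-3I_b. \tag{12}$$
For $y_b=0$ this is the relation of [13]. It explains why the gluino terms in the approximate formulae of [2] for $M_A^2$ and $\mu^2$ nearly cancel in the difference. Since the sneutrino is heavier than the LSP, the funnel would then require $|\mu|\le1.85\,m$.

A small $y_b$ is not enough to extend this conclusion. The integral $I_b$ grows with $|M_3|^2$ and $|A_0|^2$, and these parameters are free. One must exclude the possibility that they cancel each other in $\mu$ while leaving $I_b$ large.

### 3.2 The general case

Let $r=Y_b/Y_t$ and define, at $t=t_Q$,
$$\vartheta=u_\tau+\tfrac12u_1,\qquad \delta=\tfrac35u_\tau(e^{5u_b}-1).$$
Our central result is the following. *If (3) holds and $\vartheta,\delta<1$, then for any $M_0^2\ge0$ and any complex $A_0$ and gaugino masses,*
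$$I_b\le\rho\,I_t,\qquad \rho=r\;\frac{e^{u_1+u_\tau}}{(1-\vartheta)(1-\delta)}\;\frac{5e^{3u_t}-2}{3}. \tag{13}$$

The proof uses two identities. For any constant $p$, the definitions of $u_i$, $K_i$ and $I_i$ give
$$\frac{d}{dt}\Big[e^{pu_i}(I_i+p|K_i|^2)\Big]=Y_ie^{pu_i}\Big[\Sigma_i+pI_i+|A_i+pK_i|^2\Big], \tag{14}$$
$$\frac d{dt}\big[e^{pu_i}K_i\big]=Y_ie^{pu_i}(A_i+pK_i). \tag{15}$$

**The top sector.** Take $p=3$. By (2) and (3),
$$\Sigma_t+3I_t=m_Q^2+m_U^2+M_0^2+G_2+G_1\ge0 .$$
Integrate (14), drop this term, and apply the Cauchy–Schwarz inequality to (15):
$$e^{3u_t}(I_t+3|K_t|^2)\ge\int Y_te^{3u_t}|A_t+3K_t|^2\ge\frac{3e^{6u_t}|K_t|^2}{e^{3u_t}-1}.$$
At every scale, therefore,
$$I_t\ge0,\qquad |K_t|^2\le\tfrac13(e^{3u_t}-1)\,I_t. \tag{16}$$

**Two increasing functions.** Now take $p=5$. For $i=t,b$ write
$${\cal N}_i=e^{5u_i}(I_i+5|K_i|^2),\qquad S_i=\Sigma_i+5I_i .$$
The previous step shows that $S_t\ge0$. From (2) and (3),
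$$S_b=m_Q^2+m_L^2+M_0^2+G_3+\tfrac49G_1\ge0 .$$
By (14), ${\cal N}_b$ is non-negative and non-decreasing. Hence $I_b(t)\le\bar{\cal N}\equiv{\cal N}_b(t_Q)$ for all $t\le t_Q$.

**Comparison of top and bottom.** Subtract the top equations from the bottom ones in (1) and (2). With the universal boundary conditions this gives
$$Y_be^{5u_b}=r_0\,e^{-u_1-u_\tau}\,Y_te^{5u_t}, \tag{17}$$
$$A_b+5K_b=B-D,\qquad S_b=S_t-I_\tau-\tfrac43G_1, \tag{18}$$
where $r_0=r(0)$, $B=A_t+5K_t$ and $D=K_\tau-K_1$. The wino and gluino masses have dropped out of these relations. This is why $p=5$ is the right choice.

**The $\tau$ and hypercharge terms.** Let ${\cal A}=\int Y_\tau|A_\tau|^2$. We have $\Sigma_\tau=2m_L^2+m_E^2-3I_b\ge-3\bar{\cal N}$, and so
$$I_\tau\ge{\cal A}-3u_\tau\bar{\cal N}. \tag{19}$$
The Cauchy–Schwarz inequality gives $|K_\tau|^2\le u_\tau{\cal A}$ and $|K_1|^2\le\frac12u_1\cdot\frac43G_1$. Applying it once more to the sum,
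$$|D|^2\le\vartheta\,({\cal A}+\tfrac43G_1). \tag{20}$$
For $0<\vartheta<1$, the maximum over $D$ of $|B-D|^2-|D|^2/\vartheta$ is $|B|^2/(1-\vartheta)$. Combining (18)–(20) with $S_t\ge0$,
$$S_b+|A_b+5K_b|^2\le\frac{S_t+|B|^2}{1-\vartheta}+3u_\tau(t_Q)\,\bar{\cal N}. \tag{21}$$

**Integration.** Multiply (21) by $Y_be^{5u_b}$ and integrate up to $t_Q$. By (14), the left side becomes $\bar{\cal N}$. In the first term on the right, (17) gives $Y_be^{5u_b}\le r_0Y_te^{5u_t}$. Thus
$$\bar{\cal N}\le\frac{r_0\,{\cal N}_t(t_Q)}{1-\vartheta}+\delta\,\bar{\cal N}.$$
Eliminating $r_0$ with (17) at $t_Q$,
$$I_b+5|K_b|^2\le\frac{r\,e^{u_1+u_\tau}}{(1-\vartheta)(1-\delta)}\,(I_t+5|K_t|^2).$$
Inserting (16) proves (13). ∎

With the inputs (8), we have $u_1\le\frac2{33}\ln2.3=0.0505$, $\vartheta\le0.0453$ and $\delta\le0.0027$. The last factor of (13) is at most 2.371. Hence
$$\rho\le2.7\,r\le2.7\,(\tan\beta/55)^2. \tag{22}$$

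The bound is within a factor 2.7 of the best possible one in the following sense. If the $\tau$ Yukawa coupling and the hypercharge difference between top and bottom are neglected, (14), (15), (17) and (18) give $K_b=rK_t$ and ${\cal N}_b=r_0{\cal N}_t$. One then has the identity
$$I_b=rI_t+5r(1-r)|K_t|^2,$$
so for $r<1$ no coefficient smaller than $r$ can appear in (13).

### 3.3 The pseudoscalar mass and $\mu$

It remains to express $I_t$ through weak-scale masses. From (2),
$$I_\tau=m_L^2-m_E^2+3G_1-G_2,\qquad m_{H_u}^2=m_L^2+I_\tau-3I_t .$$
The second relation of (4) then gives
$$3I_t\le|\mu|^2+2m_{\tilde\nu}^2+\Delta,\qquad \Delta=\tfrac32M_Z^2+3G_1-m_E^2. \tag{23}$$

For a bino-like LSP with $m\ge250$ GeV, $\Delta$ is negative. Indeed, (1), (7) and (8) give
$$3G_1=\frac3{22}\left[\frac{a_1(0)^2}{a_1^2}-1\right]|M_1|^2\le0.71\,m^2 .$$
The lighter stau is heavier than the LSP, and its squared mass cannot exceed a diagonal entry of its mass matrix. Therefore $m_E^2\ge m^2-0.24M_Z^2$, and $\Delta\le1.74M_Z^2-0.29m^2<0$.

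Inserting (13) and (23) in (12), we obtain
$$\boxed{\,M_A^2\sin^2\beta\ \ge\ (1-\rho)\,|\mu|^2+(1-2\rho)\,m_{\tilde\nu}^2\,} \tag{24}$$

For $\tan\beta\le21$ we have $\rho<1/2$, so both coefficients are positive. On the funnel $M_A\le2.1\,m$ and $m_{\tilde\nu}\ge m$, which gives
$$\xi\equiv\frac{|\mu|}m\le R=\sqrt{\frac{3.41+2\rho}{1-\rho}}. \tag{25}$$
Thus $|\mu|<2m$ for $\tan\beta\le10$, and $|\mu|<2.64\,m$ for $\tan\beta\le21$. The small $\mu$ seen in [2] for one gaugino ratio is a necessary feature of the funnel for every ratio.

### 3.4 Relic density

Let $V=(1-4m^2/s)^{1/2}$ and $W_\phi(s)=M_\phi\Gamma_\phi/[(s-M_\phi^2)^2+M_\phi^2\Gamma_\phi^2]$. The resonant cross sections, summed over final states, satisfy
$$\sigma_A\le\frac{c_A^2}{2V}W_A,\qquad \sigma_H\le\frac{c_H^2V}{2}W_H .$$
The two amplitudes do not interfere, by CP. For any mass and width, $\int W_\phi\,ds\le\pi$.

The thermal average is [19]
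$$\langle\sigma v\rangle=\frac1{8m^4T\,{\cal K}_2(x)^2}\int\sigma\,(s-4m^2)\sqrt s\;{\cal K}_1(\sqrt s/T)\,ds,$$
where ${\cal K}_n$ are the modified Bessel functions. If other sparticles are present at freeze-out, they only multiply this contribution by a weight below one.

Put $\sqrt s=m(2+w)$. The Higgs contribution to $J$ then obeys
$$fJ\le\frac1{2m^2}\int ds\,\big[c_A^2W_A+c_H^2V^2W_H\big]\,k(w),$$
$$k(w)=\sqrt{w\left(1+\tfrac w4\right)}\,\left(1+\tfrac w2\right)^2\int_{20}^\infty\frac{{\cal K}_1(x(2+w))}{x\,{\cal K}_2(x)^2}\,dx .$$
We use the standard bounds
$${\cal K}_1(y)\le\sqrt{\frac\pi{2y}}\,e^{-y}\Big(1+\frac3{8y}\Big),\qquad {\cal K}_2(x)\ge\sqrt{\frac\pi{2x}}\,e^{-x}\Big(1+\frac{15}{8x}\Big).$$
Together with ${\rm erfc}(y)\le e^{-y^2}$, they give
$$k(w)\le\left(1+\tfrac w4\right)^{1/2}\left(1+\tfrac w2\right)^{3/2}{\rm erfc}\sqrt{20w}\ \le\ e^{-19w}.$$
At $w=0.1$ the middle expression is below 0.05, as announced in Section 2.

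Since $V^2\le w$, we have $k\le1$ and $V^2k\le1/(19e)<0.02$. Hence
$$fJ\le\frac\pi{2m^2}\,(c_A^2+0.02\,c_H^2).$$
With (9), every funnel model satisfies
$$\max(|c_A|,|c_H|)\ge\kappa\,m,\qquad \kappa=\sqrt{\frac{2fJ_0}{1.02\,\pi}}\ge6.0\times10^{-6}\ {\rm GeV}^{-1}. \tag{26}$$
This bound does not depend on the widths or on how well the resonance is tuned.

## 4 Prospects for direct detection

We consider the cross section from $h$ and $H$ exchange, neglecting the exchange of the heavy squarks. Let $F_u$ and $F_d$ be the nucleon scalar form factors summed over up-type and down-type quarks. We take $F=F_u+F_d=0.30$ [27] and $F_d/F\le0.55$. Then
$$\sigma_{SI}=\sigma_0\,c_{\rm eff}^2,\qquad \sigma_0\simeq\frac{m_N^4F^2}{\pi v^2m_h^4}\simeq5.8\times10^{-43}\ {\rm cm}^2 .$$
From (6), as in [11],
$$c_{\rm eff}=\frac\Lambda m\,\frac{|1\pm\xi(s_2+\eta)|}{\xi^2-1},\qquad \eta=c_2\,\frac{m_h^2}{M_H^2}\,\frac{F_d\tan\beta-F_u\cot\beta}{F}\ge0, \tag{27}$$
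where the sign is that of $\mu$.

### 4.1 The case $\mu>0$

The function $(1+\xi s_2)/(\xi^2-1)$ decreases for $\xi>1$. The RGE bound (25) therefore gives
$$c_{\rm eff}\ge\frac{\Lambda P}{m},\qquad P=\frac{1+Rs_2}{R^2-1}. \tag{28}$$

For $\mu>0$ we also have $|c_H|\le|c_A|$ and $c_{\rm eff}/|c_A|\ge(1+\xi s_2)/(\xi+s_2)$. This ratio decreases with $\xi$ as well. So (25) and (26) give
$$c_{\rm eff}\ge\kappa P'm,\qquad P'=\frac{1+Rs_2}{R+s_2}. \tag{29}$$

The product of (28) and (29) does not contain $m$:
$$\boxed{\;\sigma_{SI}\ \ge\ \sigma_0\Lambda\kappa\,PP'\ \ge\ 4.9\times10^{-47}\,{\rm cm}^2\times\frac{(1+R\sin2\beta)^2}{(R^2-1)(R+\sin2\beta)}\;} \tag{30}$$
If the definition of the funnel is relaxed, the prefactor scales as $z^2\sqrt f$.

Experimental limits grow linearly with $m$, so a bound on $\sigma_{SI}/m$ is also useful. Raising (28) to the power $1/2$ and (29) to the power $3/2$ gives
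$$\frac{\sigma_{SI}}m\ge\sigma_0\,(\Lambda P)^{1/2}(\kappa P')^{3/2}. \tag{31}$$
Finally, (28) and the LZ limit (11) give a lower bound on $m$.

These three bounds are listed in Table 1. Both $P$ and $P'$ decrease with $R$ and increase with $s_2$. For $\mu>0$, each row therefore also holds for all smaller $\tan\beta\ge5$.

| $\tan\beta$ | $\rho$ | $R$ | $\sigma_{SI}$, $\mu>0$ | $\sigma_{SI}\,{\rm TeV}/m$, $\mu>0$ | $m$ from LZ, $\mu>0$ | $\sigma_{SI}$, $\mu<0$ |
|---|---|---|---|---|---|---|
| 5 | 0.023 | 1.88 | 25 | 17 | 1.21 TeV | – |
| 8 | 0.058 | 1.94 | 17 | 13 | 1.03 TeV | 1.1 |
| 10 | 0.090 | 1.99 | 14 | 11 | 0.95 TeV | 1.6 |
| 15 | 0.201 | 2.19 | 9.3 | 7.7 | 0.76 TeV | 1.6 |
| 21 | 0.394 | 2.64 | 4.7 | 4.5 | 0.55 TeV | 0.87 |

*Table 1: Upper bounds on $\rho$ and on $|\mu|/m$, followed by lower bounds on the cross section (in $10^{-48}\,{\rm cm}^2$) and on the LSP mass. They hold on the funnel for any $M_0$, $A_0$ and gaugino masses.*

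### 4.2 The case $\mu<0$

In the general MSSM the numerator of (27) can vanish, which produces the blind spots of [10,11]. Here $\xi$ is too small for that.

For $8\le\tan\beta\le21$, (10) and $M_H\ge M_A$ give $\eta\le0.085$. Hence
$$1-\xi(s_2+\eta)\ge q\equiv1-R\,(s_2+0.085).$$
The values of $q$ are $0.36,\ 0.44,\ 0.52,\ 0.53$ at $\tan\beta=8,\ 10,\ 15,\ 21$.

For $\mu<0$, both $|c_A|$ and $|c_H|$ are at most $\Lambda\xi/[m(\xi^2-1)]$. The inequalities (28) and (29) thus hold with $P=q/(R^2-1)$ and $P'=q/R$, and
$$\sigma_{SI}\ge4.9\times10^{-47}\,{\rm cm}^2\times\frac{q^2}{R\,(R^2-1)}. \tag{32}$$
This gives the last column of Table 1. Between two consecutive rows we may use $R$ at the larger $\tan\beta$ and $s_2$ at the smaller one. This shows that $\sigma_{SI}>5\times10^{-49}\,{\rm cm}^2$ throughout $8\le\tan\beta\le21$. For $\mu<0$ we make no claim outside this range.

### 4.3 The case $\mu>0$, $\tan\beta>21$

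At large $\tan\beta$ the coefficients in (24) are no longer both positive, and only the relic density is available. From (6) and (26),
$$\kappa m\le|c_A|\le\frac{\Lambda}{m(\xi-1)},\qquad\text{so that}\qquad \xi\le1+2.82\,({\rm TeV}/m)^2 .$$
ATLAS requires $M_A\ge1.5$ TeV, hence $m\ge0.71$ TeV. The bound $c_{\rm eff}\ge\kappa m/\xi$ increases with $m$ and gives $\sigma_{SI}>2\times10^{-49}\,{\rm cm}^2$. This is far weaker than (30).

The same comparison shows what (24) gains at moderate $\tan\beta$. For $\tan\beta=10$ and $m=500$ GeV, the relic density alone guarantees only about $4\times10^{-49}\,{\rm cm}^2$. Equation (28) gives $1.0\times10^{-46}\,{\rm cm}^2$.

### 4.4 Summary

For $\mu>0$ and $5\le\tan\beta\le10$, LZ already excludes the funnel below $m=0.95$ TeV, whatever the gaugino masses. What remains lies within a factor 3 of the present limit. Up to $\tan\beta=21$ the corresponding factor is 7, and the whole region lies above the onset of the neutrino fog. For $\mu<0$ and $8\le\tan\beta\le21$ there is no blind spot, but our floor lies inside the fog.

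## 5 Conclusion

We have shown that in SUGRA models with universal scalar masses the bottom Yukawa contribution to the Higgs soft masses is bounded by the top contribution, Eq. (13). The bound is uniform in the gaugino masses and in $A_0$. It leads to the mass inequality (24), which keeps the Higgsinos within a factor 2 to 2.64 of the LSP on the heavy Higgs funnel for $5\le\tan\beta\le21$. Combined with the relic density, it gives the floors (30) and (32). The enhanced detection rate found in [2] for one gaugino ratio is thereby extended to a lower bound for all ratios and all LSP masses above 250 GeV.

The results have definite limits:

- Two-loop running, radiative corrections to masses and couplings, and squark exchange are neglected, not bounded. The main ingredient of (12) is nevertheless stable. For $y_b=y_\tau=0$ the equality $m_{H_d}^2=m_L^2$ survives at every loop order, because the two fields have the same gauge charges.
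- The numerical values depend on the inputs (8)–(11) and on the nucleon form factors. We do not claim that the floors are attained.
- Models dominated by coannihilation are not covered, nor are departures from kinetic equilibrium.
- Scalar universality is essential. With non-universal scalar masses the funnel can be reached at small $\tan\beta$ by a different route [28].

Within these limits, a sevenfold improvement on LZ without a signal would eliminate the $\mu>0$ funnel for $5\le\tan\beta\le21$, and no choice of gaugino masses could restore it.
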